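# Duality for second order target problems without relaxation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Soner, Touzi and Zhang proved that a relaxation of the second order stochastic target problem equals a supremum of solutions of backward SDEs. They left open whether the target problem itself does. We prove that it does for uniformly continuous terminal data and generators convex in the Hessian variable, and we remove their moment condition. Convexity can be dropped if one works in the universally augmented filtration under the continuum hypothesis. Unlike the relaxed duality, this one does not extend to measurable data. For essentially autonomous generators with nontrivial volatility uncertainty, it fails for multiples of indicators of open sets and of closed sets. If the generator is also convex, it holds for all bounded continuous data exactly when the conjugate is superlinear.

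## 1. Introduction

Second order backward stochastic differential equations [7] and second order stochastic target problems [18] are probabilistic counterparts of fully nonlinear parabolic equations. The role of the Hessian is played by the covariation of the control with the driving process. Given a semimartingale $Z$, the state is

$$Y^{y,Z}_t=y-\int_0^tH_s(Y_s,Z_s,\Gamma_s)\,ds+\int_0^tZ_s\circ dB_s,\qquad d\langle Z,B\rangle_t=\Gamma_t\,d\langle B\rangle_t. \tag{1.1}$$

Soner, Touzi and Zhang [19] define $\mathcal V(\xi)$ as the infimum of those $y$ for which a single $Z$ achieves $Y_1^{y,Z}\ge\xi$ under every measure of a nondominated family $\mathcal P_H$. The dual value $v(\xi)$ is a supremum over $\mathcal P_H$ of solutions of standard backward equations (BSDEs).

The main result of [19], Theorem 4.5, is $\bar{\mathcal V}(\xi)=v(\xi)$ for uniformly continuous $\xi$, under a moment condition. Here $\bar{\mathcal V}$ is a relaxation in which $Z$ need not be a semimartingale and $\Gamma$ is unrelated to $Z$. At the end of their Section 3, the authors state that they could not prove $\mathcal V=\bar{\mathcal V}$ in general. Their Section 5 obtains this equality after replacing $\mathcal P_H$ by a dominated subfamily.

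The relaxed theory has since been extended to measurable data by Neufeld and Nutz [13], Possamaï, Royer and Touzi [16] and Possamaï, Tan and Zhou [17], and to jumps in [15]. In these works $Z$ is only predictable. Semimartingale controls appear in the price impact models of [4] and [6], with Markovian or differentiable data and no quasi-sure constraint. For frictionless pathwise hedging, Dolinsky and Soner [8] obtain duality with finite variation strategies and regular claims. Bartl, Kupper, Prömel and Tangpi [2, Remark 2.6] exhibit a gap for such strategies, using an unbounded claim and one path of infinite quadratic variation. Such a path is invisible in the quasi-sure setting. To our knowledge, the question raised in [19] has remained open.

We prove the following.

- If $H$ is convex in $\gamma$ and $\xi$ is uniformly continuous, then $\mathcal V(\xi)=v(\xi)$. The controls can be taken to be continuous Itô processes, and no moment condition is needed (Theorem 4.1).
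- The same holds for nonconvex $H$ in the setting of Nutz [14], namely the augmented filtration and the continuum hypothesis. Whether that setting is needed remains open; see Section 6.
- The natural extension to measurable $\xi$ is false, already for bounded semicontinuous $\xi$. Whether continuity suffices is decided by the growth of the conjugate of $H$ (Theorem 4.3).

We explain the idea in the Markov case. A smooth supersolution $u$ would provide the control $Z=Du$. Krylov's method [11] produces one by averaging translates of the value function, which needs a convexity property in the gradient as well; see Bouchard and Nutz [5]. We use instead the average $-\delta\log(\varphi*e^{-u/\delta})$. As in the theory of quadratic BSDEs [10], the exponential creates a quadratic gradient term, and this absorbs any Lipschitz nonlinearity at a cost of order $\delta$. Path dependence is removed by taking infima over tubes of paths.

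This yields controls that succeed with high probability, uniformly over measures with given volatility bounds. We then restart after each failure, following Levental and Skorohod [12] and Bank and Baum [1]. For irregular $\xi$ the obstruction is that the volatility can react to the control, while a càdlàg control cannot change its position back and forth infinitely often.

Sections 2 and 3 fix the setting. Section 4 states the main results and proves the duality. Section 5 treats less regular terminal data, and Section 6 discusses nonconvex generators. Two lemmas are proved in the Appendix.

## 2. The setup

Let $\Omega=\{\omega\in C([0,1],\mathbb R^d):\omega_0=0\}$, with $\|\omega\|_t=\sup_{s\le t}|\omega_s|$ and $\|\omega\|=\|\omega\|_1$. Let $B$ be the canonical process, $\mathbb F$ its raw filtration and $\mathbb F^+$ the right limit of $\mathbb F$. Under the Wiener measure $\mathbb P_0$ we write $W$ for $B$ and $\mathbb E$ for the expectation.

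Let $\mathbb S^{>0}$ be the set of positive definite $d\times d$ matrices. Put $\mathbb S_n=\{a:n^{-1}I_d\le a\le nI_d\}$ and $a:\gamma=\operatorname{Tr}(a^{\mathrm T}\gamma)$. For a progressive process $\alpha$ with values in some $\mathbb S_n$, let $\mathbb P^\alpha$ be the law of $X^\alpha=\int\alpha^{1/2}dW$.

Quadratic variations are computed pathwise along dyadic partitions, and $\hat a$ is a predictable $\mathbb S^{>0}$-valued version of $d\langle B\rangle/dt$. The processes $W$ and $X^\alpha$ generate the same augmented filtration [19, Section 2]. So we may pass freely between $(B,\hat a)$ under $\mathbb P^\alpha$ and $(X^\alpha,\alpha)$ under $\mathbb P_0$.

We recall the standard linearization estimates for BSDEs [9]. Let $g_r(y,p)$ be $L$-Lipschitz in each variable, with $g(0,0)$ square integrable. Let $(y,p)$ be a square integrable solution of $dy=g(y,p)\,dr+p\cdot dW$ on $[s,t]$. For any square integrable $(y',p')$ with $dy'=b\,dr+p'\cdot dW$,

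$$y'_s-y_s\le C_L\,\mathbb E_s\Big[\Big((y'_t-y_t)^++\int_s^t\big(g_r(y'_r,p'_r)-b_r\big)^+dr\Big)^2\Big]^{1/2}. \tag{2.1}$$

There are also a process $\beta$ with values in $[e^{-L},e^L]$ and a measure $\mathbb Q$, with Girsanov kernel bounded by $L$, such that

$$y_s=\mathbb E^{\mathbb Q}_s\Big[\beta_ty_t-\int_s^t\beta_rg_r(0,0)\,dr\Big]. \tag{2.2}$$

If the Girsanov kernel of a measure $\mathbb Q$ is bounded by $\theta$, the Cauchy–Schwarz inequality gives, for every event $E$,

$$\mathbb Q(E)^2\le e^{\theta^2}\mathbb P_0(E),\qquad \mathbb P_0(E)^2\le e^{\theta^2}\mathbb Q(E). \tag{2.3}$$

## 3. The second order target problem and its dual

### 3.1. Definitions and assumptions

Let $D_H\subset\mathbb R^{d\times d}$ be a Borel set containing $0$. Let $H_t(\omega,y,z,\gamma)$ be a real Borel function on $[0,1]\times\Omega\times\mathbb R\times\mathbb R^d\times D_H$. We call $H$ *convex* if $D_H$ is convex and $H$ is convex in $\gamma$. For $a\in\mathbb S^{>0}$ set

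$$\ell_t(\omega,y,z,a,\gamma)=\tfrac12a:\gamma-H_t(\omega,y,z,\gamma),\qquad F_t(\omega,y,z,a)=\sup_{\gamma\in D_H}\ell_t(\omega,y,z,a,\gamma),$$

and $f_t(a)=F_t(0,0,0,a)$. Let $\mathcal A$ be the set of progressive $\alpha$ with values in some $\mathbb S_n$ and $\mathbb E\int_0^1|f_t(\alpha_t)|^2dt<\infty$.

**Assumption 3.1.** There are $L\ge0$ and a concave modulus of continuity $\rho$, with $\rho(r)\ge r$, such that:

1. $|H_t(\omega,y,z,\gamma)-H_t(\omega',y',z',\gamma)|\le\rho(\|\omega-\omega'\|_t)+L|y-y'|+L|z-z'|$;
2. $F$ is Borel and $F_t(\omega,y,z,a)\le F_t(\omega,y,z',a)+L|a^{1/2}(z-z')|$;
3. $\int_0^1|H_t(0,0,0,0)|^2dt<\infty$ and $\mathcal A\neq\emptyset$.

These are Assumptions 3.1 and 3.2 of [19], without lower semicontinuity in $\gamma$, together with the nonemptiness of their class $\mathcal P_H=\{\mathbb P^\alpha:\alpha\in\mathcal A\}$. Concavity of $\rho$ is no restriction, because $\Omega$ is convex.

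We write $\mathcal P_n$ for the set of $\mathbb P\in\mathcal P_H$ under which $\hat a\in\mathbb S_n$. A property holds *quasi-surely* (q.s.) if it holds almost surely under each $\mathbb P\in\mathcal P_H$. By Fubini's theorem, $\mathcal A$ contains a deterministic function $a^0$, with values in some $\mathbb S_{n_0}$. We put

$$\chi(t)=1+|f_t(a^0_t)|+|H_t(0,0,0,0)|\in L^2[0,1].$$

### 3.2. The second order target problem

As in [19], an $\mathbb F^+$-progressive process $Z$ is *admissible* if the following hold under each $\mathbb P\in\mathcal P_H$:

- $Z$ is a càdlàg semimartingale with $\mathbb E^{\mathbb P}\sup_t|Z_t|^2<\infty$;
- the process $\Gamma$ of (1.1) takes values in $D_H$, and $\mathbb E^{\mathbb P}\int_0^1|\ell_t(B,0,0,\hat a_t,\Gamma_t)|^2dt<\infty$.

In Itô form, (1.1) reads

$$dY_t=\ell_t(B,Y_t,Z_t,\hat a_t,\Gamma_t)\,dt+Z_t\cdot dB_t,\qquad Y_0=y. \tag{3.1}$$

The target problem is

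$$\mathcal V(\xi)=\inf\{y:\ Y_1^{y,Z}\ge\xi\text{ q.s. for some admissible }Z\}.$$

In the relaxation $\bar{\mathcal V}(\xi)$, the process $Z$ is only progressive and square integrable, and $\Gamma$ is a separate control.

Let $\mathcal V^*(\xi)$ be defined like $\mathcal V(\xi)$, with $\mathbb F^+$ replaced by $\mathcal F^*_t=\bigcap_{\mathbb P\in\mathcal P_H}\mathcal F_t^+\vee\mathcal N^{\mathbb P}$, where $\mathcal N^{\mathbb P}$ denotes the $\mathbb P$-null sets. Under the continuum hypothesis, every bounded predictable process has an $\mathbb F^*$-adapted càdlàg integral against $B$ that agrees with the Itô integral under all $\mathbb P\in\mathcal P_H$ [14, Theorem 2.2].

### 3.3. Dual formulation

For $\alpha\in\mathcal A$, let $X^{s,\omega,\alpha}$ equal $\omega$ on $[0,s]$ and $\omega_s+\int_s^\cdot\alpha^{1/2}dW$ on $[s,1]$. Let $\mathcal E^{\omega,\alpha}_{s,t}[\eta]$ be the value at time $s$ of the solution of

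$$dy_r=F_r(X^{s,\omega,\alpha},y_r,\alpha_r^{-1/2}p_r,\alpha_r)\,dr+p_r\cdot dW_r,\qquad y_t=\eta.$$

The generator is $L$-Lipschitz in $y$ and in $p$. The dual value is

$$v(\xi)=\sup_{\alpha\in\mathcal A}\mathcal E^{0,\alpha}_{0,1}[\xi(X^\alpha)]\in(-\infty,\infty].$$

Since $\ell\le F$, the comparison theorem for BSDEs gives

$$\mathcal V\ge\bar{\mathcal V}\ge v,\qquad \mathcal V\ge\mathcal V^*\ge v. \tag{3.2}$$

## 4. The main results

### 4.1. The duality result

**Theorem 4.1.** *Let Assumption 3.1 hold and let $\xi$ be uniformly continuous on $\Omega$.*

(i) *If $H$ is convex, then $\mathcal V(\xi)=\bar{\mathcal V}(\xi)=v(\xi)$.*

(ii) *For general $H$, under the continuum hypothesis, $\mathcal V^*(\xi)=v(\xi)$.*

*In both cases, from every $y>v(\xi)$ the target is reached by an admissible control $Z=\int\nu\,dt+\int\Gamma\,dB$, where $\nu$ and $\Gamma$ have q.s. bounded paths.*

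To describe what happens for less regular $\xi$, we restrict to essentially autonomous generators.

**Assumption 4.2.** The difference $H_t(\omega,0,0,\gamma)-H_0(0,0,0,\gamma)$ is bounded. With $f=f_0$, the set $D=\{a\in\mathbb S^{>0}:f(a)<\infty\}$ has at least two points.

If $D$ is a single point, then $\mathcal P_H$ is a single measure. We call $f$ *superlinear* if $f(a)/|a|\to\infty$ as $|a|\to\infty$. This includes the case of bounded $D$.

**Theorem 4.3.** *Let Assumptions 3.1 and 4.2 hold.*

(i) *There are an open set $O$, a closed set $E$ and a constant $m>0$ such that $\mathcal V(m\mathbf 1_O)>v(m\mathbf 1_O)$ and $\mathcal V(m\mathbf 1_E)>v(m\mathbf 1_E)$.*

(ii) *Let $H$ be convex. Then $\mathcal V(\xi)=v(\xi)$ for all bounded continuous $\xi$ if and only if $f$ is superlinear.*

### 4.2. Examples

In these examples $d=1$ and $H$ is convex, so duality holds for all uniformly continuous $\xi$.

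**Example 1** (Uncertain volatility). Let $H(\gamma)=\frac12(\bar a\gamma^+-\underline a\gamma^-)$ with $0<\underline a<\bar a$. Duality holds for all bounded continuous $\xi$. Here $L=0$ and $\mathcal V$ is positively homogeneous. So Proposition 5.1 gives, for each $\varepsilon>0$, an open set $O$ with $v(\mathbf 1_O)\le\varepsilon$ and $\mathcal V(\mathbf 1_O)\ge1-5\varepsilon$. The same is true for a closed set.

**Example 2** (Gamma constraints). Let $H(\gamma)=\frac12\sigma^2\gamma$ on $D_H=[-\underline\Gamma,\bar\Gamma]$, with $0<\underline\Gamma,\bar\Gamma<\infty$. The moment condition of [19, Theorem 4.5] forces $\sup_{\mathbb P\in\mathcal P_H}\mathbb E^{\mathbb P}\int_0^1|f(\hat a_t)|^2dt<\infty$, which fails here. Theorem 4.1 applies nevertheless. Since $f$ grows linearly, some bounded continuous $\xi$ has a duality gap.

**Example 3** (Quadratic cost of gamma). Let $H(\gamma)=\frac12\sigma^2\gamma+c\gamma^2$ with $c>0$. Then $f(a)=(a-\sigma^2)^2/(16c)$. The moment condition fails again, but duality holds for all bounded continuous $\xi$.

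### 4.3. Proof of the duality result

By (3.2) we may assume $v(\xi)<\infty$. After enlarging $\rho$, it is also a modulus for $\xi$. The letter $C$ denotes constants that depend only on $H$, $\xi$ and $a^0$.

Let $\mathcal A_t$ consist of those $\alpha\in\mathcal A$ whose restriction to $[t,1]$ is adapted to the increments of $W$ after time $t$. Define

$$V_t(\omega)=\sup_{\alpha\in\mathcal A_t}\mathcal E^{\omega,\alpha}_{t,1}[\xi(X^{t,\omega,\alpha})].$$

Then $V_0=v(\xi)$ and $V_1=\xi$. The next lemma is proved in the Appendix.

**Lemma 4.4.** *For $s\le t$ and $\omega,\omega'\in\Omega$:*

(i) $|V_t(\omega)-V_t(\omega')|\le C\rho(\|\omega-\omega'\|_t)$ *and* $|V_t(\omega)|\le C(1+\|\omega\|_t)$;

(ii) $V_s(\omega)\ge\mathcal E^{\omega,a}_{s,t}[V_t(X^{s,\omega,a})]$ *for every deterministic* $a\in\mathcal A$;

(iii) $V_t(\omega)\le V_s(\omega)+C\rho(\sup_{s\le r\le t}|\omega_r-\omega_s|)+C\rho(\sqrt{t-s})(1+\|\omega\|_s)$.

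In particular, along every path, $t\mapsto V_t$ is Borel and

$$\limsup_{t\downarrow s}V_t\le V_s,\qquad \liminf_{s\uparrow t}V_s\ge V_t. \tag{4.1}$$

We now smooth $V$. Fix $\delta\in(0,1]$ and $n\ge n_0$. For an integer $N$, put $h=1/N$, $t_k=kh$ and $J_k=(t_k,t_{k+1}]$. The letter $K$ denotes constants that may also depend on $(\delta,n)$, **but never on $N$**.

A *skeleton* of length $k<N$ is a sequence $\mathbf x=(x_0,\dots,x_k)$ in $h^2\mathbb Z^d$ with $x_0=0$ and $|x_i-x_{i-1}|\le\delta$. There are finitely many skeletons. Let $\pi_{\mathbf x}$ be the path that interpolates the points $(t_i,x_i)$ linearly and is constant after $t_k$. Put $y_{\mathbf x}=V_{t_{k+1}}(\pi_{\mathbf x})$ and consider the open tube

$$T_{\mathbf x}=\{\omega:\ |\omega_r-x_i|<3\delta\text{ for }r\in[t_i,t_{i+1}],\ 0\le i\le k\}.$$

On this tube $\|\omega-\pi_{\mathbf x}\|_{t_{k+1}}\le4\delta$. Define

$$u_{\mathbf x}(x)=\inf\{V_{t_{k+1}}(\omega):\ \omega\in T_{\mathbf x},\ \omega_{t_{k+1}}=x\}\quad\text{for }|x-x_k|<3\delta,$$

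and $u_{\mathbf x}(x)=y_{\mathbf x}$ for all other $x$. The function $u_{\mathbf x}$ is upper semicontinuous on the open ball, hence Borel.

Fix a smooth probability density $\varphi$ supported in $\{|x|\le\delta\}$ and put

$$\bar u_{\mathbf x}=-\delta\log\big(\varphi*e^{-u_{\mathbf x}/\delta}\big).$$

Lemma 4.4(i) gives

$$|u_{\mathbf x}-y_{\mathbf x}|+|\bar u_{\mathbf x}-y_{\mathbf x}|\le C\rho(\delta),\qquad |D^j\bar u_{\mathbf x}|\le K\quad(j=1,2,3). \tag{4.2}$$

Set $z_{\mathbf x}=D\bar u_{\mathbf x}(x_k)$, $A_{\mathbf x}=D^2\bar u_{\mathbf x}(x_k)$ and

$$c_{\mathbf x}(r)=\inf_{a\in\mathbb S_n}\big\{F_r(\pi_{\mathbf x},y_{\mathbf x},z_{\mathbf x},a)-\tfrac12a:A_{\mathbf x}\big\}.$$

Taking $a=a_r^0$ for the upper bound and $\gamma=0$ for the lower bound, we get

$$|c_{\mathbf x}(r)|\le K(\chi(r)+\|\pi_{\mathbf x}\|). \tag{4.3}$$

All selections in the variable $r$ below come from the Jankov–von Neumann theorem [3, Section 7.7]. They, and $c_{\mathbf x}$, are made Borel by a change on a Lebesgue null set.

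**Lemma 4.5.** *Let $\mathbf x$ have length $k\ge1$ and put $\mathbf x^-=(x_0,\dots,x_{k-1})$. Then*

$$\bar u_{\mathbf x}(x_k)-\bar u_{\mathbf x^-}(x_k)\le\int_{J_k}c_{\mathbf x}(r)\,dr+C\rho(\delta)h+Kh^{3/2}(1+\|\pi_{\mathbf x}\|).$$

*Proof.* We drop the index $\mathbf x$. We write $e$ for any quantity of the form $C\rho(\delta)h+Kh^{3/2}(1+\|\pi\|)$.

Select $a_r\in\mathbb S_n$ that is $\delta$-optimal for $c(r)$, $r\in J_k$, and extend it by $a^0$ outside $J_k$. By (4.3), $a\in\mathcal A$. Put

$$b_r=F_r(\pi,y,z,a_r)+\tfrac12L^2\delta,\qquad M_r=\int_{t_k}^ra^{1/2}dW,\qquad M=M_{t_{k+1}},\qquad M^*=\sup_{r\in J_k}|M_r|.$$

Then $\int_{J_k}|b|\,dr\le Kh^{1/2}(1+\|\pi\|)$.

*Step 1.* We claim that, for $|x-x_k|\le\delta$,

$$u_{\mathbf x^-}(x)\ge-\int_{J_k}b\,dr-\delta\log\mathbb E\big[e^{-(u(x+M)-z\cdot M)/\delta}\big]-e. \tag{4.4}$$

Note that $|x-x_{k-1}|<3\delta$. Take $\omega\in T_{\mathbf x^-}$ with $\omega_{t_k}=x$, and put $X=X^{t_k,\omega,a}$ and $\eta=u(x+M)$. Always $\|X-\pi\|_{t_{k+1}}\le4\delta+M^*$. On $\{M^*<\delta\}$ we have $X\in T_{\mathbf x}$, so $\eta\le V_{t_{k+1}}(X)$ there. Hence

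$$\big\|(\eta-V_{t_{k+1}}(X))^+\big\|_{L^2}\le C\big\|(1+M^*)\mathbf 1_{\{M^*\ge\delta\}}\big\|_{L^2}\le Kh^{3/2}. \tag{4.5}$$

Define

$$y'_r=z\cdot M_r-\int_r^{t_{k+1}}b\,ds-\delta\log\mathbb E_r\big[e^{-(\eta-z\cdot M)/\delta}\big].$$

Then $y'_{t_{k+1}}=\eta$. By (4.2) and the Gaussian Laplace transform,

$$|y'_r-y|\le C\rho(\delta)+Kh^{1/2}(1+\|\pi\|).$$

Martingale representation and Itô's formula give a process $p'$ with

$$dy'_r=\Big(b_r+\frac1{2\delta}|p'_r-a_r^{1/2}z|^2\Big)dr+p'_r\cdot dW_r.$$

Since $y'$ is bounded, localization shows that $p'$ is square integrable. Assumption 3.1 and the inequality $Ls\le\frac{s^2}{2\delta}+\frac12L^2\delta$ yield

$$F_r(X,y'_r,a_r^{-1/2}p'_r,a_r)-b_r-\frac1{2\delta}|p'_r-a_r^{1/2}z|^2\le\rho(4\delta+M^*)+L|y'_r-y|.$$

As $\rho(4\delta+M^*)\le\rho(\delta)(4+M^*/\delta)$, the integral of the right side over $J_k$ has $L^2$ norm at most $e$. Lemma 4.4(ii), (2.1) and (4.5) now give $V_{t_k}(\omega)\ge y'_{t_k}-e$. The right side depends on $\omega$ only through $x$. Taking the infimum over $\omega$ proves (4.4).

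*Step 2.* Inequality (4.4) is equivalent to

$$e^{-u_{\mathbf x^-}(x)/\delta}\le\exp\Big(\frac{\int_{J_k}b\,dr+e}{\delta}\Big)\,\mathbb E\big[e^{-u(x+M)/\delta}e^{z\cdot M/\delta}\big].$$

This is linear in the exponentials, and $b$, $z$, $M$, $e$ do not depend on $x$. Integrating against $\varphi(x_k-x)\,dx$ gives

$$\bar u_{\mathbf x^-}(x_k)\ge\bar u(x_k)-\int_{J_k}b\,dr-\delta\log\mathbb E[e^{-R/\delta}]-e,$$

where $R=\bar u(x_k+M)-\bar u(x_k)-z\cdot M$.

By (4.2), $|R|\le K(|M|\wedge|M|^2)$ and $|R-\frac12M\cdot AM|\le K|M|^3$. Using $e^{-s}\le1-s+s^2e^{|s|}$ and $\log(1+s)\le s$, we obtain

$$-\delta\log\mathbb E[e^{-R/\delta}]\ge\tfrac12\int_{J_k}a_r:A\,dr-Kh^{3/2}.$$

Finally, $b_r-\frac12a_r:A\le c(r)+C\delta$. ∎

The next lemma selects $\Gamma$. It is the only place where convexity is used.

**Lemma 4.6.** *For each skeleton $\mathbf x$ of length $k$ there are a bounded Borel map $\gamma_{\mathbf x}:J_k\times\mathbb S^{>0}\to D_H$ and a function $e_{\mathbf x}\ge0$ with $\int_{J_k}e_{\mathbf x}\le2\delta h$, such that the following holds. Put $\ell^{\mathbf x}(r,a)=\ell_r(\pi_{\mathbf x},y_{\mathbf x},z_{\mathbf x},a,\gamma_{\mathbf x}(r,a))$. For a.e. $r$ and all $a\in\mathbb S_n$,*

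$$\ell^{\mathbf x}(r,a)\ge c_{\mathbf x}(r)+\tfrac12a:A_{\mathbf x}-e_{\mathbf x}(r),\qquad \ell^{\mathbf x}(r,a)\ge-K(\chi(r)+\|\pi_{\mathbf x}\|). \tag{4.6}$$

*For general $a\in\mathbb S^{>0}$ we have $\ell^{\mathbf x}(r,a)\ge-K_{\mathbf x}(\chi(r)+|a|)$, with a constant $K_{\mathbf x}$ that may depend on $N$ and $\mathbf x$. If $H$ is convex, $\gamma_{\mathbf x}$ does not depend on $a$.*

*Proof.* Fix $r$ with $\chi(r)<\infty$, and write $\ell(a,\gamma)=\ell_r(\pi,y,z,a,\gamma)$. The open sets

$$\{a:\ \ell(a,\gamma)-\tfrac12a:A>c(r)-\delta\},\qquad\gamma\in D_H,$$

cover the compact convex set $\mathbb S_n$. Take a finite subcover, indexed by $\gamma^1,\dots,\gamma^m$. Since $\ell$ is affine in $a$, the minimax theorem provides convex weights $w_j$ such that

$$\sum_jw_j\,\ell(a,\gamma^j)\ge c(r)+\tfrac12a:A-\delta\qquad\text{for all }a\in\mathbb S_n.$$

Select $(m,w,\gamma^1,\dots,\gamma^m)$ measurably in $r$. If $H$ is convex, let $\gamma_{\mathbf x}=\sum_jw_j\gamma^j$. Otherwise let $\gamma_{\mathbf x}(r,a)$ be the first $\gamma^j$ that maximizes $\ell(a,\gamma^j)$. In both cases $\ell(a,\gamma_{\mathbf x})\ge\sum_jw_j\ell(a,\gamma^j)$ for all $a$.

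On the set $E_R=\{r:\max_j|\gamma^j(r)|>R\}$, replace $\gamma_{\mathbf x}$ by $0$. By (4.3), both inequalities in (4.6) hold with $e_{\mathbf x}=\delta+K(\chi+\|\pi\|)\mathbf 1_{E_R}$. For large $R$ this function has integral at most $2\delta h$.

The bound for general $a$ follows from $I_d\in\mathbb S_n$ and $|\ell(a,\gamma^j)-\ell(I_d,\gamma^j)|\le\frac12R|a-I_d|$ off $E_R$. ∎

We can now follow $V$ from above with high probability. It will matter that the bound $K$ below does not depend on the probability of failure.

**Proposition 4.7.** *There is a constant $C_0$ with the following property. For $\delta\in(0,1]$ and $n\ge n_0$ there is $K=K(\delta,n)$ such that, for every $p>0$, one can find a predictable process $\zeta$, constant on the cells of a deterministic grid, and a bounded predictable $D_H$-valued process $\Gamma$ satisfying:*

(a) *$|\zeta|\le K$, and $\ell_r(B,0,0,\hat a_r,\Gamma_r)\ge-K(\chi(r)+\|B\|)$ a.e. under every $\mathbb P\in\mathcal P_n$.*

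(b) *$\ell(B,0,0,\hat a,\Gamma)$ is square integrable under every $\mathbb P\in\mathcal P_H$.*

(c) *Under every $\mathbb P\in\mathcal P_n$, outside an event of probability $p$, for all $s\le t$,*

$$V_t-V_s\le\int_s^t\ell_r(B,V_r,\zeta_r,\hat a_r,\Gamma_r)\,dr+\int_s^t\zeta_r\cdot dB_r+C_0\rho(\delta).$$

(d) *If $H$ is convex, some progressive process equals $\int\Gamma\,dB$ under all $\mathbb P\in\mathcal P_H$.*

*Proof.* Let $x_k$ be a point of $h^2\mathbb Z^d$ nearest to $B_{t_k}$, and put $\mathbf x^k=(x_0,\dots,x_k)$. If $k\ge1$ and $\mathbf x^k$ is a skeleton, set

$$\zeta_r=z_{\mathbf x^k},\qquad\Gamma_r=\gamma_{\mathbf x^k}(r,\hat a_r)\qquad(r\in J_k),\qquad A_k=A_{\mathbf x^k}.$$

Otherwise set all three to $0$. Properties (a) and (b) follow from (4.2), Lemma 4.6 and $\ell\le F$.

If $H$ is convex, then on each cell $\Gamma$ is one of finitely many bounded deterministic functions, chosen at the start of the cell. Approximate these functions in $L^2$ by step functions, with geometrically decreasing errors. The resulting pathwise integrals converge uniformly almost surely under each $\mathbb P\in\mathcal P_H$. Their componentwise upper limit proves (d).

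We prove (c) for large $N$. Write $o(1)$ for random variables that tend to $0$ in probability as $N\to\infty$, uniformly over $\mathcal P_n$. Put $\Delta_k=B_{t_{k+1}}-B_{t_k}$, and let $G_t-G_s$ denote the sum of the two integrals in (c).

The oscillation of $B$ over intervals of length $h$ is $o(1)$. We may therefore work on the event that every $\mathbf x^k$ is a skeleton and $B\in T_{\mathbf x^k}$. Put $U_k=\bar u_{\mathbf x^{k-1}}(B_{t_k})$ for $1\le k\le N$. By (4.2),

$$|U_k-V_{t_k}|+|y_{\mathbf x^{k-1}}-V_{t_k}|\le C\rho(\delta).$$

Taylor's formula at $x_k$, Lemma 4.5 and (4.6) give, for $1\le k<N$,

$$U_{k+1}-U_k\le G_{t_{k+1}}-G_{t_k}+C\rho(\delta)h+R_k,$$

where

$$R_k=\tfrac12A_k:\Big(\Delta_k\Delta_k^{\mathrm T}-\int_{J_k}\hat a\,dr\Big)+K|\Delta_k|^3+Kh^{3/2}(1+\|B\|)+L\int_{J_k}|V_r-V_{t_{k+1}}|\,dr.$$

The first terms of the $R_k$ are martingale differences with variance at most $Kh^2$. By Doob's inequality, their partial sums are uniformly $o(1)$. The second and third terms have total expectation at most $Kh^{1/2}$. For the last term, Lemma 4.4(iii) gives

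$$|V_r-V_{t_{k+1}}|\le V_{t_k}-V_{t_{k+1}}+o(1)\qquad(r\in J_k),$$

uniformly in $k$ and $r$. Hence these terms sum to at most $Lh(V_0-V_1)+o(1)=o(1)$.

It follows that the increments of $V-G$ between positive grid points are at most $C\rho(\delta)+o(1)$, uniformly. If $0\le t-s\le h$, then $V_t-V_s\le o(1)$ by Lemma 4.4(iii), and $G_t-G_s\ge-o(1)$ by (a) and Lemma 4.4(i). Every interval is a union of at most two such short intervals and one interval between positive grid points. This proves (c). ∎

*Proof of Theorem 4.1.* Let $y=v(\xi)+\varepsilon_0$ with $\varepsilon_0>0$. Put $\varepsilon_{i+1}=\frac14e^{-L}\varepsilon_i$ and $n_i=n_0+i$. Choose $\delta_i$ with $C_0\rho(\delta_i)\le\varepsilon_{i+1}$, and set

$$K_i=K(\delta_i,n_i),\qquad R_i=\sum_{j\le i}(K_j+1),\qquad p_i=4^{-i}R_{i+1}^{-4}.$$

Let $(\zeta^i,\Gamma^i)$ be given by Proposition 4.7 for $(\delta_i,n_i,p_i/2)$, on a grid with $N_i$ cells. Let $I^i$ be a version of $\int\Gamma^idB$ valid under all $\mathbb P\in\mathcal P_H$. It exists by (d) in case (i), and by [14] in case (ii).

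*Step 1: construction.* Put $\tau_0=0$, $Z_0=0$ and $Y_0=y$. From time $\tau_i$ on, let

$$dZ_t=\lambda_i(\zeta^i_t-Z_t)\,dt+dI^i_t,$$

where the constant $\lambda_i$ is chosen in Step 2. Let $Y$ solve (3.1) with $\Gamma=\Gamma^i$. Put $S=Y-V$, and end this stage at

$$\tau_{i+1}=1\wedge\inf\{r>\tau_i\text{ rational}:\ S_r<\varepsilon_{i+1}\text{ or }|Z_r|>R_i\}.$$

The equation for $Z$ is solved pathwise. Its solution is q.s. Hölder continuous, so the dyadic Riemann sums for $\int Z\cdot dB$ converge uniformly q.s. Then (3.1) is a random ordinary differential equation, solved by Picard iteration. Taking upper limits throughout, and the value $0$ where these are infinite, we obtain single progressive processes and stopping times. The filtration is $\mathbb F^+$ in case (i) and $\mathbb F^*$ in case (ii).

By (4.1), $S_t\ge\limsup_{s\uparrow t}S_s$. Induction on $i$ therefore gives, q.s.,

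$$S\ge\varepsilon_{i+1}\quad\text{and}\quad|Z|\le R_i\qquad\text{on }[\tau_i,\tau_{i+1}]. \tag{4.7}$$

*Step 2: each stage is likely to be the last.* We choose $\lambda=\lambda_i$ so that

$$\mathbb P(\tau_{i+1}<1)\le p_i\qquad\text{for all }\mathbb P\in\mathcal P_{n_i}. \tag{4.8}$$

Run stage $i$ up to time $1$, and write $\tau=\tau_i$. Then $Z=Z'+Z''$, where

$$Z'_t=e^{-\lambda(t-\tau)}Z_\tau+\int_\tau^t\lambda e^{-\lambda(t-r)}\zeta^i_r\,dr,$$

$$Z''_t=e^{-\lambda(t-\tau)}(I^i_t-I^i_\tau)+\int_\tau^t\lambda e^{-\lambda(t-r)}(I^i_t-I^i_r)\,dr.$$

We have $|Z'|\le R_i-1$. On each cell $Z'-\zeta^i$ decays exponentially, so $\int_\tau^1|Z'-\zeta^i|^2dr\le2N_iR_i^2/\lambda$. Also $|Z''|\le2\lambda^{-1/3}[I^i]_{1/3}$, where $[\,\cdot\,]_{1/3}$ is the Hölder seminorm. By Kolmogorov's criterion, this seminorm is bounded in $L^2(\mathbb P)$ uniformly over $\mathcal P_{n_i}$.

By Doob's inequality, for large $\lambda$ and outside an event of probability $p_i/2$, we therefore have $|Z|<R_i$ on $[\tau,1]$ and

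$$L\int_\tau^1|Z-\zeta^i|\,dr+2\sup_{t\ge\tau}\Big|\int_\tau^t(Z-\zeta^i)\cdot dB\Big|\le\varepsilon_{i+1}.$$

Suppose that the inequality in Proposition 4.7(c) also holds. Since $S\ge0$ by (4.7),

$$S_s\le S_t+2\varepsilon_{i+1}+L\int_s^tS_r\,dr\qquad(\tau_i\le s\le t\le\tau_{i+1}).$$

Gronwall's lemma, applied backward from $t$, gives $S_t\ge e^{-L}\varepsilon_i-2\varepsilon_{i+1}=2\varepsilon_{i+1}$. By (4.1), $S$ then stays above $\varepsilon_{i+1}$ on a right neighborhood of $\tau_{i+1}$. This is impossible if $\tau_{i+1}<1$, which proves (4.8).

*Step 3: admissibility.* Fix $\mathbb P\in\mathcal P_H$, and $i_0$ with $\mathbb P\in\mathcal P_{n_{i_0}}$. By (4.8), there are $\mathbb P$-a.s. finitely many stages. Thus $Z$ has the stated form, with $\Gamma=\Gamma^i$ on $(\tau_i,\tau_{i+1}]$, and $Y=Y^{y,Z}$. By (4.7), $Y_1\ge V_1=\xi$ and

$$\mathbb E^{\mathbb P}\sup_t|Z_t|^2\le R_{i_0}^2+\sum_{i\ge i_0}R_{i+1}^2p_i<\infty.$$

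The positive part of $\ell(B,0,0,\hat a,\Gamma)$ is square integrable because $\ell\le F$. For the negative part, the stages up to $i_0$ are covered by Proposition 4.7(b). By (a) and the Cauchy–Schwarz inequality, the later stages contribute at most

$$\sum_{i\ge i_0}2R_{i+1}^2\,\mathbb E^{\mathbb P}\big[(\|\chi\|_{L^2}^2+\|B\|^2)\mathbf 1_{\{\tau_{i+1}<1\}}\big]\le C_{\mathbb P}\sum_iR_{i+1}^2p_i^{1/2}<\infty.$$

So $Z$ is admissible. Since $\varepsilon_0$ is arbitrary, (3.2) completes the proof. ∎

## 5. Less regular terminal data

Assumptions 3.1 and 4.2 hold throughout this section. Thus $f$ is bounded below, and $|F_t(\omega,0,0,a)-f(a)|\le C$ for $a\in D$. Fix distinct $a^+,a^-\in D$, and $n$ such that both lie in $\mathbb S_n$.

### 5.1. A duality gap

**Proposition 5.1.** *There is a constant $C$ with the following property. For every $\varepsilon\in(0,1/5)$ there is $\xi:\Omega\to[0,1]$ such that*

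$$\sup_{\mathbb P\in\mathcal P_H}\mathbb E^{\mathbb P}[\xi]\le\varepsilon,\qquad\mathcal V(m\xi)\ge e^{-L}(1-5\varepsilon)m-C\quad\text{for all }m>0.$$

*One may take $\xi$ to be the indicator of an open set, or of a closed set. If $f$ is not superlinear, one may also take $\xi$ continuous.*

The open set is built on $[0,\frac12]$. The other two cases use the remaining time, through the following lemma. Its proof, in the Appendix, adapts Tsirelson's example [20].

**Lemma 5.2.** *For $\eta\in(0,1)$ there is a continuous function $q\ge0$ of the increments of $\omega$ after time $\frac12$ such that:*

(a) *$q>0$ q.s.*

(b) *For each $\varepsilon'>0$ there is a control $\tilde\alpha$ on $[\frac12,1]$, adapted to the increments of $W$ after $\frac12$ and taking finitely many values in $D$, with $\int_{1/2}^1f(\tilde\alpha)^+dt\le C$ and $\mathbb P_0(q(X^{\alpha})>\varepsilon')\le\eta$ whenever $\alpha=\tilde\alpha$ on $[\frac12,1]$.*

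*The constant $C$ does not depend on $\eta$ or $\varepsilon'$. If $f$ is not superlinear, $q$ can be chosen positive everywhere.*

*Proof of Proposition 5.1.* Put

$$R=3n/\varepsilon,\qquad\kappa=\sqrt{R/\varepsilon},\qquad\theta=8\big(\kappa+L\sqrt n+\sqrt{n/\varepsilon}\big),\qquad\eta=\varepsilon^2e^{-(L+\theta\sqrt n)^2}.$$

Let $h\le1/8$ be a power of $2$ with $2(\theta+L\sqrt n)^2h\le1$.

For each dyadic interval $J$, choose a continuous function $\psi_J$ of the increments of $\omega$ on $J$ with the following property. If these increments are those of $(a^\pm)^{1/2}W$, then $\pm\psi_J>0$ with probability at least $1-\eta|J|^2/2$. A centered sum of squared increments, in a suitable direction and along a fine partition, has this property. The error bounds sum to at most $\eta$ over all $J$.

*Step 1: the claims.* Given $\omega$, divide $[0,\frac12]$ into rounds as follows. Start with $\tau_0=0$ and $j_0=0$. While $\tau_k<\frac12$, put

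$$\tau_{k+1}=\tau_k+h2^{-j_k},\qquad\sigma_k=\tfrac12(\tau_k+\tau_{k+1}),\qquad s_k=(-1)^{j_k},$$

$$j_{k+1}=j_k+\mathbf 1_{\{\psi_{[\sigma_k,\tau_{k+1}]}(\omega)>0\}}.$$

The first half of a round carries a bet with sign $s_k$. The second half signals whether the sign is to change. The procedure reaches $\frac12$ in finitely many rounds exactly when there are finitely many changes. Set

$$M_t=\sum_ks_k(\omega^1_{t\wedge\sigma_k}-\omega^1_{t\wedge\tau_k}),\qquad\Sigma_t=\sum_k(\omega^1_{t\wedge\sigma_k}-\omega^1_{t\wedge\tau_k})^2.$$

Let $O$ be the set of paths for which there are finitely many rounds, no $\psi_J$ that is used vanishes, $\sup_t\Sigma_t<R$ and $M_{1/2}>\kappa$. This set is open and depends only on the path up to time $\frac12$. The same dependence holds for $d_O(\omega)=\operatorname{dist}(\omega,O^c)$.

Under $\mathbb P\in\mathcal P_H$, keep only the first $k$ rounds. Then $M$ and $\Sigma-\langle M\rangle$ are martingales. Stop when $\Sigma$ reaches $R$, apply Chebyshev's inequality and let $k\to\infty$. This gives $\mathbb P(O)\le R/\kappa^2=\varepsilon$.

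With $q$ from Lemma 5.2, the three claims are

$$\mathbf 1_O,\qquad\mathbf 1_{\{q\le d_O\}},\qquad1\wedge\frac{d_O}q,$$

the last only when $q$ is positive everywhere. Each is q.s. at most $\mathbf 1_O$, and each equals $1$ on $O\cap\{q\le d_O\}$.

*Step 2: a volatility that reacts to the control.* Suppose $Y^{y,Z}_1\ge m\xi$ q.s. for an admissible $Z$. We construct $\alpha$ and $X=X^\alpha$ on Wiener space, round by round. The rounds follow the rules above, except that now

$$j_{k+1}=j_k+1\iff s_kZ^1_r(X)>1/\theta\ \text{ for some rational }r\in[\tau_k,\sigma_k).$$

This event is determined by $X$ up to time $\sigma_k$. Use $\alpha=a^+$ on the first half of each round. On the second half use $a^+$ if $j$ increases, and $a^-$ otherwise. If the rounds accumulate before $\frac12$, use $a^+$ from then until $\frac12$.

Next choose $\varepsilon'>0$ with $\mathbb P_0(X\in O,\ d_O(X)<\varepsilon')\le\eta$. On $[\frac12,1]$ use the corresponding control of Lemma 5.2(b). Then $\alpha\in\mathcal A$, and $\int_0^1f(\alpha)^+dt\le C$ with $C$ independent of $\varepsilon$.

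Since $\mathbb P^\alpha\in\mathcal P_H$, the process $Z(X)$ is a.s. càdlàg. Infinitely many increases of $j$ would make $Z^1$ cross $[-1/\theta,1/\theta]$ infinitely often. So there are a.s. finitely many rounds. Their first halves have total length $\frac14$. The first halves of the rounds in which $j$ increases have total length at most $h$.

Define $\vartheta_t=s_k\mathbf 1_{\{s_kZ^1_t\le1/\theta\}}$ on $[\tau_k,\sigma_k)$, and $\vartheta_t=0$ elsewhere. By the right continuity of $Z$,

$$\theta\vartheta_tZ^1_t\le1,\qquad\sum_k\int_{\tau_k}^{\sigma_k}s_k\vartheta_t\,dt\ge\tfrac14-h\ge\tfrac18. \tag{5.1}$$

*Step 3: change of measure.* Since $\ell\le F$, there are progressive processes $\lambda$ and $\mu$, bounded by $L$, such that

$$dY\le\big(f(\alpha)+C+\lambda Y+\mu\cdot\alpha^{1/2}Z\big)\,dt+Z\cdot dX.$$

Let $\mathbb Q$ be the measure under which $W$ has drift $-\mu+\theta\vartheta\alpha^{-1/2}e_1$. This drift is bounded by $L+\theta\sqrt n$. By (5.1),

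$$dY\le\big(f(\alpha)+C+1+\lambda Y\big)\,dt+Z\cdot\alpha^{1/2}dW^{\mathbb Q}.$$

The stochastic integral is a $\mathbb Q$-martingale, because $Z$ is square integrable under $\mathbb P_0$ and so is $d\mathbb Q/d\mathbb P_0$. Discounting at rate $\lambda$ gives

$$e^{-L}m\,\mathbb E^{\mathbb Q}[\xi(X)]\le y+C. \tag{5.2}$$

By (2.3), events of $\mathbb P_0$-probability at most $\eta$ have $\mathbb Q$-probability at most $\varepsilon$. So each of the following events has $\mathbb Q$-probability at most $\varepsilon$:

- some $\psi_J(X)$ fails to have the sign intended in Step 2;
- $X\in O$ and $d_O(X)<\varepsilon'$;
- $q(X)>\varepsilon'$.

Outside the first event, the procedure of Step 1 applied to $X$ reproduces the rounds of Step 2. Compute $M$ and $\Sigma$ with the latter rounds. On $[0,\frac12]$, the $\mathbb Q$-drift of $X^1$ is $\theta\vartheta$ plus a term bounded by $L\sqrt n$.

By (5.1), $M_{1/2}$ is at least $\theta/8-L\sqrt n=\kappa+\sqrt{n/\varepsilon}$ plus a centered variable of variance at most $n$. Hence $\mathbb Q(M_{1/2}\le\kappa)\le\varepsilon$. Doob's inequality on each first half gives

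$$\mathbb E^{\mathbb Q}\sup_t\Sigma_t\le2n+2(\theta+L\sqrt n)^2h\le3n,$$

so $\mathbb Q(\sup_t\Sigma_t\ge R)\le\varepsilon$.

Altogether $\mathbb Q(X\in O,\ q(X)\le d_O(X))\ge1-5\varepsilon$. Now (5.2) gives the result. ∎

### 5.2. Proof of Theorem 4.3

For the claims of Proposition 5.1, formula (2.2) and the lower bound on $f$ give $v(m\xi)\le C(1+m\sqrt\varepsilon)$. Take $\varepsilon$ small and then $m$ large. This proves (i) and the necessity in (ii).

Now let $H$ be convex, $f$ superlinear and $\xi$ bounded and continuous. The functions

$$\xi_k(\omega)=\sup_{\omega'}\{\xi(\omega')-k\|\omega-\omega'\|\}$$

are Lipschitz, uniformly bounded and decrease to $\xi$. By Dini's theorem they converge uniformly on compact sets.

Let $\alpha^k$ be $1/k$-optimal for $v(\xi_k)$, and put $X^k=X^{\alpha^k}$. The values $v(\xi_k)$ are bounded below. So (2.2) bounds $\mathbb E^{\mathbb Q_k}\int_0^1f(\alpha^k)^+dt$ uniformly in $k$, for measures $\mathbb Q_k$ with kernels bounded by $L$. By (2.3), the variables $\int_0^1f(\alpha^k)^+dt$ are bounded in $\mathbb P_0$-probability.

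By superlinearity, the paths $\int_0^\cdot|\alpha^k|\,dt$ are equicontinuous on the events where these variables are below a given bound. Each coordinate of $X^k$ is a time-changed Brownian motion, so the laws of the $X^k$ are tight.

It follows that $\xi_k(X^k)-\xi(X^k)\to0$ in $L^2$, and (2.1) yields $\limsup_kv(\xi_k)\le v(\xi)$. By Theorem 4.1, $\mathcal V(\xi)\le\mathcal V(\xi_k)=v(\xi_k)$ for every $k$. With (3.2), this gives $\mathcal V(\xi)=v(\xi)$. ∎

## 6. Nonconvex generators

In Theorem 4.1(ii), the larger filtration and the continuum hypothesis serve only to define $\int\Gamma\,dB$ under all measures at once. For nonconvex $H$, the process $\Gamma$ of Lemma 4.6 depends on the current value of $\hat a$. The following example shows that $\Gamma$ cannot in general be taken regular.

Let $d=1$, $D_H=\{-1,0,1\}$, $H(\gamma)=\gamma+\mathbf 1_{\{\gamma=0\}}$ and $\xi=0$. Then $F(a)=|a/2-1|$ and $v(\xi)=0$. Suppose that $Y_1^{y,Z}\ge0$ q.s. and that $\Gamma$ is q.s. càdlàg.

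Divide $[0,1]$ into rounds of length $h2^{-j}$, as in Section 5. In a round with $s=(-1)^j$, use the volatility $\alpha=2+s$, and increase $j$ if $\Gamma=s$ at some rational time of that round. As before, there are finitely many increases, and the rounds in which they occur have total length at most $2h$. We have $\ell\le\frac12$ in those rounds and $\ell\le-\frac12$ in the others. Taking expectations gives $y\ge\frac12-2h$, and hence $y\ge\frac12$.

We do not know whether $\mathcal V(\xi)=v(\xi)$ for nonconvex $H$ and uniformly continuous $\xi$ when controls must be $\mathbb F^+$-progressive. This is the one case of the question in [19] that we leave open.

## Appendix

*Proof of Lemma 4.4.* Write $\mathcal Y_t(\omega,\alpha)=\mathcal E^{\omega,\alpha}_{t,1}[\xi(X^{t,\omega,\alpha})]$. By (2.1),

$$|\mathcal Y_t(\omega,\alpha)-\mathcal Y_t(\omega',\alpha)|\le C\rho(\|\omega-\omega'\|_t),$$

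uniformly in $\alpha$. As $\Omega$ is separable, there is a sequence $\alpha^i\in\mathcal A_t$ such that $V^m=\max_{i\le m}\mathcal Y_t(\cdot,\alpha^i)$ increases to $V_t$ everywhere.

Let $a\in\mathcal A$ be deterministic and put $X=X^{s,\omega,a}$. Consider the control that equals $a$ before $t$, and afterwards equals the first $\alpha^i$, $i\le m$, attaining $V^m(X)$. It belongs to $\mathcal A_s$. By the independence of increments, the solution of its BSDE equals $V^m(X)$ at time $t$. The flow property gives

$$V_s(\omega)\ge\mathcal E^{\omega,a}_{s,t}[V^m(X)]. \tag{A.1}$$

Take $s=0$ and $a=a^0$. Since $V^m(X)\ge V^m(0)-C\rho(\|X\|)$, formula (2.2) gives $V^m(0)\le e^L(|v(\xi)|+C)$. Also $V_t(0)\ge\mathcal Y_t(0,a^0)\ge-C$. This proves (i). Letting $m\to\infty$ in (A.1), with dominated convergence and (2.1), proves (ii).

For (iii), apply (ii) with $a=a^0$. Then apply (2.1) to the constant process $y'=V_t(\omega_{\cdot\wedge s})$. We get

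$$y'-V_s(\omega)\le C\Big\|\rho\Big(\sup_{s\le r\le t}|X_r-\omega_s|\Big)+\int_s^t|F_r(X,y',0,a^0_r)|\,dr\Big\|_{L^2}\le C\rho(\sqrt{t-s})(1+\|\omega\|_s).$$

By (i), $V_t(\omega)\le y'+C\rho(\sup_{s\le r\le t}|\omega_r-\omega_s|)$. ∎

*Proof of Lemma 5.2.* Suppose first that $f$ is not superlinear. Choose $a_m\in D$ with $2\le|a_m|\to\infty$ and $f(a_m)\le C|a_m|$. With $c=\eta d^{-1/4}$, the function

$$q(\omega)=\min_{1/2\le t\le1}\big\{t-\tfrac12+(c-|\omega_t-\omega_{1/2}|)^+\big\}$$

is continuous and positive. Let $\tilde\alpha$ equal $a_m$ for a time $1/|a_m|$, and $a^+$ afterwards. The increment of $X$ over the first period is Gaussian, and its covariance has an eigenvalue at least $d^{-1/2}$. So its norm is below $c$ with probability at most $\eta$. Otherwise $q\le1/|a_m|$. This proves the lemma in this case.

We turn to the general case. Put $r_k=\frac12+2^{-k}$ and $J_k=[r_{k+1},r_k]$ for $k\ge1$. Let $\omega^\sharp=(\omega_t-\omega_{1/2})_{1/2\le t\le1}$. Let $T$ be the Borel set of paths $w$ on $[\frac12,1]$ for which there are signs $\epsilon_k$ such that, for all $k\ge1$:

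- the quadratic variation of $w$ has constant slope $a^{\epsilon_k}$ on $J_k$;
- $\epsilon_k=\epsilon_{k+1}g_{k+1}$, where $g_k$ is the sign of the first coordinate of $(a^{\epsilon_k})^{-1/2}(w_{r_k}-w_{r_{k+1}})$.

*Step 1: q.s., $B^\sharp\notin T$.* Fix $\alpha\in\mathcal A$, and let $E=\{(X^\alpha)^\sharp\in T\}$. Put $\epsilon_k=\pm1$ if $\alpha=a^\pm$ a.e. on $J_k$, and $\epsilon_k=0$ otherwise. Put $g_k=\operatorname{sgn}(W^1_{r_k}-W^1_{r_{k+1}})$. On $E$ these agree a.s. with the signs above, so $\epsilon_1=\phi_k:=\epsilon_kg_k\cdots g_2$.

Let $\mathcal H_m$ be generated by $\mathcal F_{1/2}$ and the increments of $W$ after $r_m$. For $k>m\ge2$, the fair sign $g_m$ is independent of $\mathcal H_m$ and the other factors of $\phi_k$, taken together. Thus $\mathbb E[\phi_k\mid\mathcal H_m]=0$. The $\sigma$-fields $\mathcal H_m$ increase to $\mathcal F_1$, so $\phi_k\to0$ weakly in $L^2$. Therefore

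$$\mathbb P_0(E)=\mathbb E[\mathbf 1_E\,\epsilon_1\phi_k]\longrightarrow0.$$

*Step 2: a limit of admissible laws is carried by $T$.* With $g_k$ as in Step 1, take a fair sign $\epsilon_1$ independent of $W$, and put $\epsilon_{k+1}=\epsilon_kg_{k+1}$. Let $w$ start from $0$ at time $\frac12$ and have the increments of $(a^{\epsilon_k})^{1/2}W$ on $J_k$. The oscillations on the intervals $J_k$ are a.s. summable, so $w$ is well defined and continuous. It lies in $T$ a.s. Choose a compact $T_0\subset T$ that contains $w$ with probability greater than $1-\eta$. Put

$$q(\omega)=\operatorname{dist}(\omega^\sharp,T_0).$$

Step 1 gives (a).

For (b), use $a^+$ on $[\frac12,r_{m+1})$ and $a^{\epsilon'_k}$ on $J_k$ for $k\le m$, where $\epsilon'_m=g_{m+1}$ and $\epsilon'_k=\epsilon'_{k+1}g_{k+1}$ for $k<m$. This control is adapted. Both $\epsilon'_m$ and $\epsilon_m$ are fair signs independent of the increments of $W$ after $r_{m+1}$. So the increments of $X$ after $r_{m+1}$ have the same law as those of $w$. Hence $X^\sharp\to w$ in law as $m\to\infty$, and the portmanteau theorem gives (b) for large $m$. ∎
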